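\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Fl}{\mathcal{F}\ell}
\newcommand{\Nil}{\mathcal{N}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ulambda}{{\boldsymbol{\lambda}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[The modular branching rule]{A short proof of the modular branching rule for affine Hecke algebras of type $A$}
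\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the modular branching rule of Ariki, Jacon and
Lecouvey for affine Hecke algebras of type $A$ at roots of unity. It is a
computation with determinants in the Grothendieck group, and uses no
quantum groups. The classification of simple modules by aperiodic
multisegments is proved at the same time.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{CG}, the simple modules of an affine Hecke algebra are obtained as
multiplicity spaces in the decomposition theorem. For the algebra $H_n$ of
type $A$, with parameter a primitive $e^{th}$ root of unity, this attaches to
each multisegment $\psi$ a module $L_\psi$ which is simple or zero. By work of
Lusztig \cite{Lu} and Ariki \cite{A1}, it is nonzero exactly when $\psi$ is
aperiodic. Ariki, Jacon and Lecouvey \cite{AJL} proved the \emph{modular
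branching rule}
$$
\Soc(i\text{-}\Res^{H_n}_{H_{n-1}}(L_\psi))\simeq L_{\tilde e_i\psi},
$$
where $\tilde e_i$ is the operator on multisegments described by Leclerc,
Thibon and Vasserot \cite{LTV}. This says more than Grojnowski's theorem
\cite{G} that the branching graph is isomorphic to $B(\infty)$, because the
labels $\psi$ are prescribed in advance.

There are two proofs in \cite{AJL}. The first realizes the inclusion
$H_{n-1}\subseteq H_n$ in sheaf theory, compares it with Lusztig's induction
functor, and applies Kashiwara's degree bounds for the canonical basis. The
second uses the categorification theorem \cite{A1} and the branching rule for
cyclotomic Hecke algebras \cite{A2}. Both need the aperiodicity theorem and
the computation of the crystal of the Hall algebra in \cite{LTV}.

The proof given here needs none of these results. We quote only two things,
on which \cite{AJL} also relies. One is Ginzburg's construction, which defines
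$L_\psi$ and shows that standard modules are unitriangular in simple modules.
The other is the multiplicity one theory of Grojnowski and Vazirani
\cite{GV}, in which no labels occur.

The idea is as follows. View standard modules as monomials in a polynomial
ring, so that $i$-restriction becomes a derivation. The operator $\tilde e_i$
is computed by matching segments in pairs. In the monomial of $\psi$, we
complete each matched pair to a $2\times2$ minor, which the derivation kills.
The resulting polynomials visibly obey the rule for the highest nonzero
$i$-restriction. Unitriangularity then shows that the simple modules obey it
up to a permutation of the labels, and that this permutation moves labels in
one direction only. So it is the identity. Periodic multisegments are
excluded by one $e\times e$ determinant.

When the parameter is not a root of unity, the rule is due to Vazirani
\cite{V}, and to Jantzen \cite{J} and M\'inguez \cite{M} for $p$-adic groups.
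Droschl \cite{D} proved an analogue for $\ell$-modular representations of
$p$-adic $\GL_n$ and its inner forms, and deduced without geometry that the
multisegment classification is exhaustive. He works with intertwining
operators and with the labels of Vign\'eras and M\'inguez--S\'echerre. Losev
\cite{Lo} obtained a signature rule for highest weight categories from the
vanishing of Ext groups.

Several of our ingredients are known. Comparing the simple modules, as a
perfect basis in the sense of \cite{BK}, with a second family related to them
triangularly is in the spirit of \cite{A2}, where the canonical basis is used.
Products of minors along a bracket matching are classical in the invariant
theory of $SL_2$, see \cite{FK}, and the corresponding products of
representations occur in \cite[8.7]{LM}. The $e\times e$ determinant reflects
the central factor of the Hall algebra of the cyclic quiver \cite{Sc}. Our
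contribution is to show that these explicit polynomials, with the permutation
argument, can replace the canonical basis.

Section 2 contains the combinatorics and the two kinds of determinants. In
section 3, we state the quoted results and restrict standard modules. The
branching rule is proved in section 4.

\section{Preliminaries}

We fix $e\ge2$ and put $I=\Z/e\Z$. This section involves no representation
theory.

\subsection{Multisegments}
For $j\in I$ and $l\ge1$, the \emph{segment} $[j;l)$ is the sequence
$[j,j+1,\dots,j+l-1]$ in $I$. It has \emph{head} $j$ and \emph{length} $l$.
Symbols $[j;0)$ are discarded. A \emph{multisegment} $\psi$ is a finite
multiset of segments, and $m_{[j;l)}$ is the multiplicity of $[j;l)$ in it. We
call $\psi$ \emph{periodic} if for some $l$ it contains $[j;l)$ for all
$j\in I$, and \emph{aperiodic} otherwise. The \emph{rank} of $\psi$ is the sum
of the lengths of its segments. We write $\|\psi\|$ for the sum of the squares
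of these lengths.

\begin{defn}[\cite{LTV}]\label{def:e}
For $i\in I$ and $l\ge1$, put
$$
S_{l,i}=\sum_{r\ge l}(m_{[i+1;r)}-m_{[i;r)}),\qquad
\eps_i(\psi)=-\min_{l\ge1}S_{l,i}\ \ge0.
$$
If $\eps_i(\psi)=0$, set $\tilde e_i\psi=0$. Otherwise, take the largest $l$
at which the minimum is attained, and let $\tilde e_i\psi$ be the result of
\emph{shortening} one copy of $[i;l)$ to $[i+1;l-1)$.
\end{defn}

We use the bracket form of this rule. List the segments of $\psi$ with head
$i$ or $i+1$ by increasing length, putting head $i$ first when lengths are
equal. Write $R$ for head $i$ and $A$ for head $i+1$. This is the
\emph{$i$-word} of $\psi$. Cancel adjacent pairs $RA$ repeatedly, and call each
cancelled pair of segments \emph{matched}. The remaining letters are called
\emph{free}. They form a word $A^pR^k$.

In any suffix of the $i$-word, the number of $R$'s exceeds the number of $A$'s
by at most $k$. If $k>0$, the shortest suffix with excess $k$ begins at the
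leftmost free $R$. Hence
\begin{equation}\label{eq:first}
\text{the leftmost free $R$ is not immediately preceded by an $R$,}
\end{equation}
and so it is the first letter of its length. Now $-S_{l,i}$ is the excess of
the suffix formed by the lengths $\ge l$. Therefore $\eps_i(\psi)=k$, and
$\tilde e_i$ shortens the leftmost free $R$.

\begin{lem}\label{lem:comb}
Suppose that $k=\eps_i(\psi)>0$.
\begin{enumerate}
\item We have $\eps_i(\tilde e_i\psi)=k-1$. The multisegment
$\tilde e_i^k\psi$ is obtained by shortening all the free $R$'s, and it has
the same matched pairs as $\psi$.
\item $\psi$ is determined by $i$ and $\tilde e_i\psi$.
\item If $\psi$ is aperiodic, so is $\tilde e_i\psi$.
\end{enumerate}
Moreover, every nonempty aperiodic $\psi$ has $\eps_i(\psi)>0$ for some $i$.
\end{lem}
\begin{proof}
Let $[i;l)$ be the leftmost free $R$. It is first among the letters of length
$l$, and $[i+1;l-1)$ may be listed last among those of length $l-1$. Thus
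$\tilde e_i$ turns this $R$ into an $A$ in the same position or, if $l=1$,
deletes it from the beginning of the word. The same cancellations can still be
made, and they leave $A^{p+1}R^{k-1}$ or $R^{k-1}$ respectively. This gives
(1). We recover $\psi$ by lengthening the rightmost free $A$ of
$\tilde e_i\psi$, or by adding $[i;1)$ if there is no free $A$. This gives (2).

If $\psi$ is aperiodic and $\tilde e_i\psi$ is periodic, then $l>1$, and $\psi$
contains $[i;l-1)$ but not $[i+1;l-1)$. This contradicts \eqref{eq:first},
which proves (3).

Finally, let $l$ be the greatest length in a nonempty aperiodic $\psi$. For
some $i$, $\psi$ contains $[i;l)$ but not $[i+1;l)$. Then $S_{l,i}<0$.
\end{proof}

The operation described in the proof of (2) is the Kashiwara operator
$\tilde f_i$.

\subsection{Two kinds of determinants}
Let $P=\Z[x_{j,l}\mid j\in I,\ l\ge1]$, graded by $\deg x_{j,l}=l$, and put
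$x_{j,0}=1$. The monomials $x^\psi=\prod_{[j;l)\in\psi}x_{j,l}$ form a basis of
$P$. For $i\in I$, define a derivation $\partial_i$ of degree $-1$ by
$$
\partial_ix_{j,l}=\delta_{ij}\,x_{j+1,l-1}\qquad(l\ge1).
$$
For $\nu\in I^n$, write $\partial_\nu=\partial_{\nu_1}\cdots\partial_{\nu_n}$.
We say that a homogeneous $f\in P$ has \emph{lowest term} $x^\psi$ if
$f-x^\psi$ is a combination of monomials $x^\phi$ with $\|\phi\|>\|\psi\|$.
Since $\|\cdot\|$ is additive, lowest terms multiply.

\begin{defn}
Let $i\in I$. If $[i;a)$ and $[i+1;b)$ are matched in the $i$-word of $\psi$,
then $a\le b$, and we attach to this pair the minor
$$
\Delta_{a,b}=x_{i,a}\,x_{i+1,b}-x_{i,b+1}\,x_{i+1,a-1}.
$$
Define $y_{\psi,i}$ to be the product of the minors of all matched pairs and
of the variables $x_{j,l}$ of all the other segments $[j;l)$ of $\psi$.
\end{defn}

\begin{lem}\label{lem:minor}
The polynomial $y_{\psi,i}$ has lowest term $x^\psi$. If $k=\eps_i(\psi)$, then
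$$
\partial_i^k\,y_{\psi,i}=k!\;y_{\tilde e_i^k\psi,\,i}
\quad\text{and}\quad
\partial_i^{k+1}y_{\psi,i}=0.
$$
\end{lem}
\begin{proof}
The first claim holds because $(b+1)^2+(a-1)^2>a^2+b^2$ for $a\le b$. Since
$i+1\ne i$, we have $\partial_i\Delta_{a,b}=0$ and $\partial_i^2x_{i,l}=0$.
Thus $y_{\psi,i}=c\,x_{i,l_1}\cdots x_{i,l_k}$, where $\partial_ic=0$ and
$l_1,\dots,l_k$ are the lengths of the free $R$'s. By the Leibniz rule,
$\partial_i^ky_{\psi,i}=k!\,c\,x_{i+1,l_1-1}\cdots x_{i+1,l_k-1}$. This is
killed by $\partial_i$, and it equals $k!\,y_{\tilde e_i^k\psi,i}$ by
Lemma \ref{lem:comb}(1).
\end{proof}

\begin{lem}\label{lem:det}
If $\psi$ is periodic of rank $n$, there is $z\in P$ with lowest term $x^\psi$
such that $\partial_\nu z=0$ for all $\nu\in I^n$.
\end{lem}
\begin{proof}
Let $(\mathbf u_j)_{j\in I}$ be the standard basis of row vectors, and let $g$
be the $e\times e$ matrix over $P[[t]]$ with rows
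$$
g_j=\sum_{l\ge0}x_{j,l}\,t^l\,\mathbf u_{j+l}\qquad(j\in I).
$$
Then $\partial_ig_i=t\,g_{i+1}$ and $\partial_ig_j=0$ for $j\ne i$. Hence
$\partial_i\det g=0$ for all $i$. The coefficient of $t^{el}$ in $\det g$ is
$$
d_l=\sum\sgn(w)\prod_{j\in I}x_{j,l_j},
$$
summed over the tuples $(l_j)$ of nonnegative integers with $\sum l_j=el$ for
which $w:j\mapsto j+l_j$ permutes $I$. We have $\sum l_j^2>el^2$ unless all
$l_j$ equal $l$. So $\pm d_l$ has lowest term $\prod_jx_{j,l}$.

Write $x^\psi=x^\phi\prod_jx_{j,l}$ with $l\ge1$, and put $z=\pm d_l\,x^\phi$.
Then $\partial_\nu z=\pm d_l\,\partial_\nu x^\phi=0$, because $x^\phi$ has
degree less than $n$.
\end{proof}

\begin{exmp}
Let $e=3$. The $0$-word of $\psi=\{[0;1),[1;2),[0;3)\}$ is $RAR$, so
$\tilde e_0\psi=\{[0;1),[1;2),[1;2)\}$. We have
$$
y_{\psi,0}=(x_{0,1}x_{1,2}-x_{0,3})\,x_{0,3},\qquad
\partial_0y_{\psi,0}=(x_{0,1}x_{1,2}-x_{0,3})\,x_{1,2}.
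$$
Also, $d_1=x_{0,1}x_{1,1}x_{2,1}-\sum_jx_{j,1}x_{j+1,2}+\sum_jx_{j,3}$.
\end{exmp}

\section{Affine Hecke algebras}

Let $\zeta\in\C$ be a primitive $e^{th}$ root of unity. Let $H_n$ be the
extended affine Hecke algebra of $\GL_n$ over $\C$ with parameter $\zeta$. Its
generators $T_1,\dots,T_{n-1}$ and $X_1^{\pm1},\dots,X_n^{\pm1}$ are normalized
by $(T_r-\zeta)(T_r+1)=0$ and $T_rX_rT_r=\zeta X_{r+1}$. We put $H_0=\C$. In
this section, we state the two results that we quote, and we show that
$\partial_i$ computes $i$-restriction.

\subsection{Restriction of simple modules}
Let $\mathcal C_n$ be the category of finite dimensional $H_n$-modules on which
all eigenvalues of $X_1,\dots,X_n$ are powers of $\zeta$. Let $K_n$ be its
Grothendieck group, so that $K_0=\Z$. For $M\in\mathcal C_n$, let
$E_iM=i\text{-}\Res(M)\in\mathcal C_{n-1}$ be the generalized
$\zeta^i$-eigenspace of $X_n$, with $E_iM=0$ if $n=0$. The functor $E_i$ is
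exact. For $\nu\in I^n$, put $E_\nu=E_{\nu_1}\cdots E_{\nu_n}$. Then $E_\nu M$
is the simultaneous generalized eigenspace on which each $X_r$ has eigenvalue
$\zeta^{\nu_r}$. For simple $L$, put
$$
\eps_i(L)=\max\{k\mid E_i^kL\ne0\},\qquad \tilde e_iL=\Soc(E_iL).
$$

The next theorem is due to Grojnowski and Vazirani
\cite[Theorem B, Lemma 3.5, Corollary 3.6]{GV}. See also
\cite[Proposition 5.20 and 7.2]{CR}.

\begin{thm}\label{thm:GV}
Let $L\in\mathcal C_n$ be simple, with $k=\eps_i(L)>0$.
\begin{enumerate}
\item $\tilde e_iL$ is simple and isomorphic to $\Top(E_iL)$.
\item If $L'$ is simple and $\tilde e_iL'\simeq\tilde e_iL$, then $L'\simeq L$.
\item $\tilde e_i^kL$ is simple and $[E_i^kL]=k!\,[\tilde e_i^kL]$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:perfect}
Let $u=\sum_Lc_L[L]\in K_n$, the sum being over the simple modules.
\begin{enumerate}
\item If $E_i^{k+1}u=0$, then $\eps_i(L)\le k$ whenever $c_L\ne0$, and
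$$
E_i^ku=k!\sum_{\eps_i(L)=k}c_L\,[\tilde e_i^kL].
$$
\item If $E_\nu u=0$ for all $\nu\in I^n$, then $u=0$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Assume $u\ne0$, and let $h$ be the largest $\eps_i(L)$ with $c_L\ne0$. Then
$E_i^hu=h!\sum_{\eps_i(L)=h}c_L[\tilde e_i^hL]$. The simple modules in this sum
are distinct by Theorem \ref{thm:GV}(2), so $E_i^hu\ne0$. Hence $h\le k$, and
the formula follows from Theorem \ref{thm:GV}(3).

(2) The case $n=0$ is trivial. If $n>0$, induction gives $E_iu=0$ for all $i$.
By (1), any $L$ with $c_L\ne0$ is killed by all $E_i$, which is impossible.
\end{proof}

\subsection{Standard modules}
Let $s\in\GL_n(\C)$ be diagonal with $s^e=1$, and put $a=(s,\zeta)$. Grade
$V=\C^n$ by the eigenspaces $V_j$ of $s$ for the eigenvalues $\zeta^j$. Let
$\Nil^a$ be the variety of nilpotent $\xi$ with $\xi V_j\subseteq V_{j+1}$ for
all $j$. Such a $\xi$ has a homogeneous Jordan basis. We record a chain
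$v,\xi v,\dots,\xi^{l-1}v$ with $v\in V_j$ by the segment $[j;l)$. This labels
the $\prod_j\GL(V_j)$-orbits $\Orb_\psi\subseteq\Nil^a$ by multisegments. Every
multisegment of rank $n$ occurs for exactly one $s$ up to conjugacy.

Let $Y^a$ be the variety of pairs $(\xi,F)$, where $\xi\in\Nil^a$ and $F$ is a
complete flag of graded subspaces with $\xi F_r\subseteq F_{r-1}$. Let
$\pi:Y^a\to\Nil^a$ be the projection. As in \cite[Theorem 4.2]{AJL}, we
identify the affine Hecke algebra with the equivariant $K$-group of the
Steinberg variety in Lusztig's normalization. In it, $X_r$ is the class of the
line bundle $F_r/F_{r-1}$ on the diagonal. Localization at $a$ and the
Riemann--Roch map identify the quotient of $H_n$ at the central character $s$
with
$$
H_*^{BM}(Y^a\times_{\Nil^a}Y^a,\C)\simeq\Ext^*(R\pi_!\C,R\pi_!\C),
$$
see \cite[8.1, 8.6]{CG}. The stabilizers of points of $\Nil^a$ are connected,
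so up to shifts
$$
R\pi_!\C\simeq\bigoplus_\psi IC(\overline{\Orb_\psi},\C)\otimes L_\psi.
$$
This defines an $H_n$-module $L_\psi$, possibly zero, for \emph{every}
multisegment $\psi$ of rank $n$. The \emph{standard module} is
$M_\psi=H_*(\pi^{-1}(\xi),\C)$ for $\xi\in\Orb_\psi$, with the convolution
action. The following is \cite[Theorems 8.6.12 and 8.6.23]{CG}. Of the
multiplicity formula given there, we keep only the fact that
$IC(\overline{\Orb_\phi},\C)$ is supported on $\overline{\Orb_\phi}$ and has
rank one on $\Orb_\phi$.

\begin{thm}\label{thm:CG}
\leavevmode
\begin{enumerate}
\item The nonzero $L_\psi$, for $\psi$ of rank $n$, form a complete set of
pairwise non-isomorphic simple objects of $\mathcal C_n$.
\item $[M_\psi]-[L_\psi]$ is a linear combination of the $[L_\phi]$ with
$\phi\ne\psi$ and $\Orb_\psi\subseteq\overline{\Orb_\phi}$.
\end{enumerate}
\end{thm}

The multisegments $\phi$ in (2) satisfy $\|\phi\|>\|\psi\|$. Indeed, the ranks
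of the maps $\xi^r|_{V_j}$ are lower semicontinuous and determine the orbit of
$\xi$, and $\|\psi\|=n+2\sum_{r\ge1}\rk\xi^r$ for $\xi\in\Orb_\psi$. Define a
linear map
$$
\Theta:P\longrightarrow\bigoplus_{n\ge0}K_n,\qquad \Theta(x^\psi)=[M_\psi].
$$
Then, for every $f\in P$ with lowest term $x^\psi$,
\begin{equation}\label{eq:tri}
\Theta(f)\in[L_\psi]+\sum_{\|\phi\|>\|\psi\|}\Z\,[L_\phi].
\end{equation}

\subsection{Restriction of standard modules}
The next lemma is well known; compare \cite[Lemma 4.2]{A1}. We include a proof,
which uses Spaltenstein's paving argument \cite{Sp}.

\begin{lem}\label{lem:res}
We have $E_i\circ\Theta=\Theta\circ\partial_i$ for all $i\in I$.
\end{lem}
\begin{proof}
We show that $\dim E_\nu M_\psi=\partial_\nu x^\psi$ for $\psi$ of rank $n$ and
$\nu\in I^n$. This suffices: it implies that
$E_i\Theta(x^\psi)-\Theta(\partial_ix^\psi)$ is killed by all $E_{\nu'}$ with
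$\nu'\in I^{n-1}$, and Corollary \ref{cor:perfect}(2) applies.

Let $\xi\in\Orb_\psi$. Let $\Fl_{\xi,\nu}$ be the open and closed subset of
$\pi^{-1}(\xi)$ on which $F_r/F_{r-1}$ has degree $\nu_r$ for all $r$. There
$a$ acts on the line bundle $F_r/F_{r-1}$ by $\zeta^{\nu_r}$. So $X_r$ acts on
$H_*(\Fl_{\xi,\nu},\C)$ by cap product with
$\zeta^{\nu_r}\operatorname{ch}(F_r/F_{r-1})$, which is $\zeta^{\nu_r}$ plus a
nilpotent operator. Hence $E_\nu M_\psi=H_*(\Fl_{\xi,\nu},\C)$. It remains to
pave $\Fl_{\xi,\nu}$ by $\partial_\nu x^\psi$ affine spaces, which we do by
induction on $n$. For $n=0$ it is a point.

Let $i=\nu_n$. Let $v_1,\dots,v_m$ generate the Jordan chains with head $i$,
numbered so that their lengths satisfy $l_1\le\dots\le l_m$. The possible
hyperplanes $F_{n-1}$ correspond to the points of $\mathbb P((V/\xi V)_i^*)$.
This space is paved by the cells
$$
C_p=\Bigl\{v_p^*+\sum_{q>p}c_qv_q^*\Bigr\}\simeq\C^{m-p}\qquad(1\le p\le m).
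$$
For $c\in C_p$, let $h_c$ be the graded automorphism of $V$ which commutes with
$\xi$, sends $v_q$ to $v_q-c_qv_p$ for $q>p$, and fixes the generators of all
other chains. It exists because $\xi^{l_q}v_p=0$ for $q>p$. It carries the
hyperplane $U_p$ given by $v_p^*$ to the hyperplane given by $c$. So the part
of $\Fl_{\xi,\nu}$ over $C_p$ is isomorphic to
$C_p\times\Fl_{\xi|U_p,\,\nu'}$, where $\nu'=(\nu_1,\dots,\nu_{n-1})$. The
multisegment $\psi_p$ of $\xi|U_p$ is obtained from $\psi$ by shortening
$[i;l_p)$. By induction, the total number of cells is
$\sum_p\partial_{\nu'}x^{\psi_p}=\partial_{\nu'}\partial_ix^\psi
=\partial_\nu x^\psi$.
\end{proof}

\section{Proof of the modular branching rule}

In this section, we prove the rule in both of the forms given in
\cite[Theorems 4.2 and 4.4]{AJL}, and then deduce the correspondence with
Specht module theory.

\subsection{The statement}
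A module with the label $0$ is understood to be zero.

\begin{thm}\label{thm:main}
The module $L_\psi$ is nonzero if and only if $\psi$ is aperiodic. In that
case, for every $i\in I$,
$$
\Soc(i\text{-}\Res(L_\psi))\simeq\Top(i\text{-}\Res(L_\psi))
\simeq L_{\tilde e_i\psi}.
$$
\end{thm}

The second form uses Ginzburg's normalization. It differs from Lusztig's by the
involution $\sigma:T_r\mapsto-\zeta T_r^{-1}$, $X_r\mapsto X_r^{-1}$. Write
$(l;j]=[j-l+1;l)$, and let $\rho$ be the involution of multisegments given by
$[j;l)\mapsto(l;-j]$. Put $D_\psi={}^\sigma L_{\rho(\psi)}$. Define
$\tilde e'_i$ as in Definition \ref{def:e}, with $(l;i]$ and $(l;i-1]$ in place
of $[i;l)$ and $[i+1;l)$.

\begin{thm}\label{thm:second}
For aperiodic $\psi$, we have
$\Soc(i\text{-}\Res(D_\psi))\simeq D_{\tilde e'_i\psi}$.
\end{thm}

This follows at once from Theorem \ref{thm:main}, since $\rho$ preserves
aperiodicity, $\tilde e_i'=\rho\,\tilde e_{-i}\,\rho$, and
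$E_i({}^\sigma M)={}^\sigma(E_{-i}M)$.

\subsection{The highest restriction}
Each kind of determinant gives a constraint on $L_\psi$.

\begin{lem}\label{lem:bound}
If $L_\psi\ne0$, then $\psi$ is aperiodic and $\eps_i(L_\psi)\le\eps_i(\psi)$
for all $i$.
\end{lem}
\begin{proof}
By \eqref{eq:tri}, the simple module $L_\psi$ has coefficient $1$ in
$\Theta(f)$ whenever $f$ has lowest term $x^\psi$. If $\psi$ were periodic, we
could take $f=z$ from Lemma \ref{lem:det}. But $\Theta(z)=0$ by
Lemma \ref{lem:res} and Corollary \ref{cor:perfect}(2). So $\psi$ is aperiodic.

Now take $f=y_{\psi,i}$. By Lemmas \ref{lem:minor} and \ref{lem:res},
$\Theta(f)$ is killed by $E_i^{\eps_i(\psi)+1}$. The inequality follows from
Corollary \ref{cor:perfect}(1).
\end{proof}

\begin{prop}\label{prop:key}
Let $\psi$ be aperiodic, $i\in I$ and $k=\eps_i(\psi)$. Then
$$
L_\psi\ne0,\qquad \eps_i(L_\psi)=k,\qquad
\tilde e_i^kL_\psi\simeq L_{\tilde e_i^k\psi}.
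$$
\end{prop}
\begin{proof}
We use induction on the rank $n$. For $n=0$ we have $L_\emptyset=\C$. Let
$n>0$, and let $B_i$ be the finite set of aperiodic multisegments of rank $n$
with $\eps_i>0$. We construct a map $\tau:B_i\to B_i$.

Let $\psi\in B_i$, $k=\eps_i(\psi)$ and $\psi^\circ=\tilde e_i^k\psi$. By
Lemma \ref{lem:comb}(3), $\psi^\circ$ is aperiodic, so $L_{\psi^\circ}\ne0$ by
induction. Put $u=\Theta(y_{\psi,i})$. Lemmas \ref{lem:minor} and
\ref{lem:res} give
$$
E_i^{k+1}u=0,\qquad E_i^ku=k!\,\Theta(y_{\psi^\circ,i}).
$$
By \eqref{eq:tri}, $L_{\psi^\circ}$ occurs in $E_i^ku$ with coefficient $k!$.
By Corollary \ref{cor:perfect}(1), some simple module $L_{\tau(\psi)}$
occurring in $u$ therefore satisfies
\begin{equation}\label{eq:tau}
\eps_i(L_{\tau(\psi)})=k,\qquad
\tilde e_i^kL_{\tau(\psi)}\simeq L_{\psi^\circ}.
\end{equation}
Lemma \ref{lem:bound} shows that $\tau(\psi)\in B_i$.

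The map $\tau$ is injective. Indeed, $\tau(\psi)$ determines $k$ and
$\psi^\circ$ by \eqref{eq:tau}, and these determine $\psi$ by
Lemma \ref{lem:comb}(2). So $\tau$ permutes $B_i$, and
$$
\sum_{\psi\in B_i}\|\tau(\psi)\|=\sum_{\psi\in B_i}\|\psi\|.
$$
On the other hand, \eqref{eq:tri} applied to $u$ shows that either
$\tau(\psi)=\psi$ or $\|\tau(\psi)\|>\|\psi\|$. Hence $\tau$ is the identity,
and \eqref{eq:tau} proves the proposition when $k>0$.

Suppose that $\psi$ is aperiodic of rank $n$ and $\eps_i(\psi)=0$. By
Lemma \ref{lem:comb}, $\psi\in B_j$ for some $j$, so $L_\psi\ne0$ by what we
have just proved. Then $\eps_i(L_\psi)=0$ by Lemma \ref{lem:bound}.
\end{proof}

\subsection{The proof}
The first assertion of Theorem \ref{thm:main} is contained in
Lemma \ref{lem:bound} and Proposition \ref{prop:key}. Let $\psi$ be aperiodic
and $k=\eps_i(\psi)=\eps_i(L_\psi)$. If $k=0$, then $E_iL_\psi=0$ and
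$\tilde e_i\psi=0$, as required. If $k>0$, then $\tilde e_i\psi$ is aperiodic
and $\eps_i(\tilde e_i\psi)=k-1$. Proposition \ref{prop:key}, applied to $\psi$
and to $\tilde e_i\psi$, gives
$$
\tilde e_i^{k-1}(\tilde e_iL_\psi)\simeq L_{\tilde e_i^k\psi}
\simeq\tilde e_i^{k-1}L_{\tilde e_i\psi},
$$
and this module is nonzero. Using Theorem \ref{thm:GV}(2) $k-1$ times, we
obtain $\tilde e_iL_\psi\simeq L_{\tilde e_i\psi}$. The top agrees with the
socle by Theorem \ref{thm:GV}(1). This proves Theorem \ref{thm:main}. \qed

\subsection{The module correspondence}
Consider a cyclotomic quotient of $H_n$ of dominant weight $\Lambda$. Specht
module theory labels its simple modules $D^\ulambda$ by Kleshchev
multipartitions, which form a copy of the crystal $B(\Lambda)$. Ariki
\cite[Theorem 6.1]{A2} proved that
$\tilde e_iD^\ulambda\simeq D^{\tilde e_i\ulambda}$. We quote this theorem only
here, to recover the comparison of labels in \cite[Section 6]{AJL}. Write
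$\tilde f'_i=\rho\,\tilde f_{-i}\,\rho$.

\begin{cor}
If $\ulambda=\tilde f_{i_n}\cdots\tilde f_{i_1}\emptyset$ is a Kleshchev
multipartition, then $D^\ulambda\simeq D_\psi$ for
$\psi=\tilde f'_{i_n}\cdots\tilde f'_{i_1}\emptyset$.
\end{cor}
\begin{proof}
We have $D^\ulambda\simeq D_\psi$ for some aperiodic $\psi$. Apply
$\tilde e_{i_1}\cdots\tilde e_{i_n}$ to both modules. Ariki's theorem and
Theorem \ref{thm:second} give
$\tilde e'_{i_1}\cdots\tilde e'_{i_n}\psi=\emptyset$, and
Lemma \ref{lem:comb}(2) recovers $\psi$.
\end{proof}

Thus the two labellings correspond under the crystal embedding
$B(\Lambda)\hookrightarrow B(\infty)\otimes T_\Lambda$. A closed formula for
this embedding is given in \cite[Section 5]{AJL}. It is a separate
combinatorial result, which we neither use nor reprove.

\end{document}
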